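\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pd}{\partial}

\begin{document}

\title{The Meromorphic Solutions of the Complex Bateman Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All solutions of the complex Bateman equation which are meromorphic on the
whole space are found in explicit form, with no assumption on their growth.
Such a solution either depends on one group of variables through a single
function, or is a rational function of a vector product $P(x)\times Q(y)$.
Entire solutions are always of the first kind. The meromorphic solutions of
the homogeneous complex Monge--Amp\`ere equation in two dimensions are
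obtained in closed form by the same method.
\end{abstract}

\section{Introduction}

The complex Bateman equation for a function $\phi(x_1,x_2,y_1,y_2)$ reads
\begin{equation}
\det\begin{pmatrix}0&\phi_{y_1}&\phi_{y_2}\\
\phi_{x_1}&\phi_{x_1y_1}&\phi_{x_1y_2}\\
\phi_{x_2}&\phi_{x_2y_1}&\phi_{x_2y_2}\end{pmatrix}=0.\label{bateman}
\end{equation}
Fairlie and Leznov \cite{FL1} obtained its general solution as a root of
\begin{equation}
F(\phi,x_1,x_2)=G(\phi,y_1,y_2),\label{implicit}
\end{equation}
with $F$ and $G$ arbitrary. An equivalent formula goes back to Chaundy (see
\cite{F2}), and it has been extended to more dimensions \cite{FL2} and to
several fields \cite{F1}. These results are local and implicit. A root of
(\ref{implicit}) will usually branch where $F_\phi=G_\phi$, which is the
complex counterpart of a shock, and the formula does not say which solutions
escape such singularities. A large class of explicit solutions,
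$h(f(x),g(y))$, is recorded in \cite{F2}.

Here we determine every solution which is single valued and meromorphic on the
whole space. It costs nothing to take $x\in\C^n$ and $y\in\C^m$ with
$n,m\ge2$. Split the exterior derivative as $d=d_x+d_y$ and consider
\begin{equation}
d_x\phi\wedge d_y\phi\wedge d_xd_y\phi=0.\label{main}
\end{equation}
For $n=m=2$ this is (\ref{bateman}). In general it says that (\ref{bateman})
holds for every choice of two $x$'s and two $y$'s. A triple
$P=(P_0,P_1,P_2)$ of holomorphic functions is said to have \emph{rank two} if
the map $(P_0:P_1:P_2)$ to the projective plane $\PP^2$ has generic rank two.
We write $[a,b,c]=a\cdot(b\times c)$ for the determinant of three vectors.

\begin{theorem}\label{thmB}
A meromorphic function $\phi$ on $\C^n\times\C^m$ satisfies (\ref{main}) if
and only if it has one of the forms
\[
{\rm(I)}\ \ h(f(x),y),\qquad {\rm(II)}\ \ h(x,g(y)),\qquad
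{\rm(III)}\ \ R\big(P(x)\times Q(y)\big).
\]
In {\rm(II)} the function $g$ is non-constant, and either $g$ is entire and
$h$ is meromorphic on $\C^n\times\C$, or $g$ is meromorphic and $h$ is
meromorphic on $\C^n\times\PP^1$. Form {\rm(I)} is understood in the same way.
In {\rm(III)}, $P$ and $Q$ are entire triples of rank two and $R$ is a
rational function, homogeneous of degree zero.

Every entire solution has the form {\rm(I)} or {\rm(II)} with entire
functions, and every polynomial solution has one of these forms with
polynomials.
\end{theorem}

For example, take $P=(1,x_1,x_2)$, $Q=(1,-y_1,-y_2)$, and $R$ independent of
its first argument. Then (III) gives the rational functions of
$(x_2+y_2)/(x_1+y_1)$, which are the centred waves of the real Bateman
equation.

The homogeneous complex Monge--Amp\`ere equation $\det(u_{x_iy_j})=0$ with
$n=m=2$ was also solved implicitly by Fairlie and Leznov \cite{FL3}. It too
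has a complete list of global solutions.

\begin{theorem}\label{thmMA}
A meromorphic function $u$ on $\C^n\times\C^m$ satisfies
$\operatorname{rank}(u_{x_iy_j})\le1$ if and only if, up to the addition of a
meromorphic function of $x$ and one of $y$, it has the form {\rm(I)} or
{\rm(II)}, or is a finite sum
\begin{equation}
\sum_j\frac{[P,Q,e_j]^{k_j+2}}{[P,Q,c_j]^{k_j+1}\,[P,c_j,e_j]\,[Q,c_j,e_j]}.
\label{MAsum}
\end{equation}
Here $P(x)$ and $Q(y)$ are entire triples of rank two, the $k_j\ge0$ are
integers, and $c_j,e_j\in\C^3$ are linearly independent for each $j$. If $u$
is entire, then {\rm(I)} or {\rm(II)} applies, with all functions entire.
\end{theorem}

When $y=\bar x$ and $\phi$ is real, (\ref{main}) says that the level sets of
$\phi$ are Levi-flat. Germs of such functions and foliations are studied in
\cite{CS} and \cite{FMR}. Lebl \cite{L} studied individual algebraic Levi-flat
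hypersurfaces of projective space. One of his examples, swept out by the lines
$z_0+z_1t+z_2t^2=0$ with $t$ real, is a level set of a function of type (III).
Entire and meromorphic solutions of equations of Burgers type in two variables
are characterised in \cite{Lu}. We know of no earlier classification of the
meromorphic, entire or rational solutions of (\ref{bateman}).

The idea of the proof is as follows. For each $x$, the level sets of
$\phi(x,\cdot)$ can be organised into a pencil of hypersurfaces in $\C^m$. The
equation forces the pencils at two suitably placed points to have a member in
common. Lines of a projective space which meet in pairs, at distinct points,
are coplanar, and this plane is the source of the triple $Q$. The difficulty
is that a hypersurface determines its equation only up to a factor $e^h$. We
remove these factors with Borel's theorem, which has long been used in this
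way in the theory of shared values (see \cite{Fu}).

\section{Proof}

We quote three classical results.
\begin{itemize}
\item[(B)] Zero-free entire functions on $\C^m$, no two of which are
proportional, are linearly independent. This is Borel's theorem \cite{B}; the
case $m>1$ follows by restriction to a generic line.
\item[(N)] Let $G$ be a non-constant entire function on $\C^m$, and let
$\lambda_1,\dots,\lambda_q\in\C$ be distinct. In Nevanlinna's notation, as
$r\to\infty$ outside a set of finite measure,
$m(r,G_{y_j}/G)=o(T(r,G))$ and
\[
(q-1)T(r,G)\le\sum_k\overline N\big(r,1/(G-\lambda_k)\big)+o(T(r,G)).
\]
See \cite{V,NW}.
\item[(H)] A holomorphic function on a bidisc which is rational in each
variable separately is rational (Hurwitz; see \cite[Chapter IX]{BM}).
\end{itemize}
We also use two standard facts. The complement in $\C^m$ of an analytic set of
codimension at least two is simply connected, and holomorphic and meromorphic
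functions extend across such a set. On a convex domain every meromorphic
function is a quotient of \emph{coprime} holomorphic functions, that is,
functions whose common zeros have codimension at least two.

The sign $\propto$ means equality up to a non-zero meromorphic factor.

\subsection{First order equations}

Let $X\subset\C^n$ be a convex domain. An \emph{integrable pair} consists of
non-zero meromorphic forms $\alpha=\sum\alpha_i\,dx_i$ and
$\beta=\sum\beta_j\,dy_j$ on $X\times\C^m$ such that
\[
d\alpha\wedge\alpha\wedge\beta=d\beta\wedge\alpha\wedge\beta=0.
\]
This is the Frobenius condition, and it is unaffected by rescaling the forms.
If $d_x\phi$ and $d_y\phi$ are non-zero, (\ref{main}) says precisely that they
form an integrable pair.

The basic example comes from triples $P(x)$, $Q(y)$ of rank two. Put
$s=P\times Q$ and $\Phi=(s_0:s_1:s_2)$. Then
\begin{equation}
s\times ds=[Q,P,dP]\,Q+[P,Q,dQ]\,P.\label{model}
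\end{equation}
So $\Phi$ has rank two, and the pull-backs of one-forms on $\PP^2$ span the
same space as $[Q,P,dP]$ and $[P,Q,dQ]$. These two forms are therefore an
integrable pair. For $\phi=R(s)$ the forms $d_x\phi$ and $d_y\phi$ are
multiples of them, so (III) satisfies (\ref{main}). For (I) and (II) the left
side of (\ref{main}) contains the factor $df\wedge df$ or $dg\wedge dg$. This
proves the ``if'' part of Theorem \ref{thmB}.

After renumbering and rescaling, any integrable pair can be written as
\[
\alpha=dx_n-\sum_{i<n}w_i\,dx_i,\qquad \beta=dy_m-\sum_{j<m}v_j\,dy_j.
\]
Put $D_i=\pd_{x_i}+w_i\pd_{x_n}$ and $\bar D_j=\pd_{y_j}+v_j\pd_{y_m}$.
Separating the Frobenius condition by degree in $dx$ gives
\begin{equation}
[D_i,D_k]=[\bar D_j,\bar D_l]=0,\qquad \bar D_jw_i=0,\qquad D_iv_j=0.
\label{hydro}
\end{equation}
For $n=m=2$ this is the hydrodynamic system of \cite{FL2,FL3}. As observed
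there, it implies that $D_i$ and $\bar D_j$ commute. Hence the field
\[
K=\{\psi\ \text{meromorphic}:\ d_y\psi\wedge\beta=0\}
=\{\psi:\ \bar D_j\psi=0\ \text{for all } j\}
\]
contains the $w_i$ and is preserved by the $D_i$.

Call the pair \emph{non-degenerate} if some $w_i$ depends on $y$ and some
$v_j$ depends on $x$. We then number the variables so that these are $w=w_1$
and $v=v_1$. By (\ref{hydro}), $\beta\propto d_yw$ and $\alpha\propto d_xv$.
Both theorems rest on the following statement.

\begin{proposition}
For a non-degenerate integrable pair on $X\times\C^m$ the following hold.
\begin{itemize}
\item[\rm(i)] There are holomorphic triples $P$ on $X$ and $Q$ on $\C^m$, of
rank two, such that $\alpha\propto[Q,P,dP]$ and $\beta\propto[P,Q,dQ]$.
\item[\rm(ii)] Every $\psi\in K$ is a rational function of $w$ with
coefficients meromorphic in $x$. If $\psi$ is holomorphic on $X\times\C^m$, it
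is independent of $y$.
\item[\rm(iii)] Every meromorphic $\psi$ with
$d\psi\wedge\alpha\wedge\beta=0$ equals $R(P\times Q)$, where $R$ is rational
and homogeneous of degree zero.
\end{itemize}
\end{proposition}

\subsection{A common factor}

The first lemma is of a classical type (compare \cite{S}). We give the
construction because we need to know when two points have the same image.

\begin{lemma}\label{factor}
Let $\F$ be a family of meromorphic functions on $\C^m$ which contains a
non-constant function $w$, and suppose that $df\wedge dw=0$ for all $f\in\F$.
Then there are an analytic set $Z$ of codimension at least two, a Riemann
surface $\Sigma$ and a holomorphic surjection $g:\C^m\setminus Z\to\Sigma$
with the following properties.
\begin{itemize}
\item[\rm(a)] Each $f\in\F$ equals $\tilde f\circ g$ with $\tilde f$
meromorphic on $\Sigma$.
\item[\rm(b)] Points where $w$ is holomorphic and $dw\ne0$ lie outside $Z$.
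Two such points have the same image if $w$ takes the same value at them and
each $f\in\F$ is the same function of $w$ near both.
\item[\rm(c)] $\Sigma$ is $\PP^1$, $\C$, $\C^*$ or a torus.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply $dw$ by a meromorphic function so as to obtain a holomorphic form
whose zero set $Z$ has codimension at least two. Near $y\notin Z$ this form is
a multiple of $dt$ for some local coordinate $t$ vanishing at $y$, by
Frobenius' theorem. All members of $\F$ are then meromorphic functions of $t$
on a common disc. Choose $t$ so that $w=w(y)+t^k$ or $w=t^{-k}$. Let $l$ be
the largest integer such that every $f\in\F$ is a function of $\tau=t^l$.
Define $g(y)$ to be the family of Laurent series $(f(\tau))_{f\in\F}$, taken
up to multiplication of $\tau$ by a $(k/l)$-th root of unity. Let $\Sigma$ be
the set of all these families.

Near $y$ the map $g$ depends only on $\tau$, and it is injective as a function
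of $\tau$. Indeed, two values with the same image differ by a root of unity
$\zeta$ such that $f(\zeta\tau)\equiv f(\tau)$ for all $f$, and $\zeta=1$ by
the choice of $l$. We take the functions $\tau$ as charts. The transition maps
are holomorphic, since $w$ is a coordinate away from $\tau=0$ and two charts
with the same centre differ by a rotation.

Points with different values of $w$ have disjoint neighbourhoods. For two
points with the same value, take charts lying over the same small disc of the
$w$-sphere. If the charts meet, analytic continuation in the punctured disc
shows that their centres coincide. So $\Sigma$ is Hausdorff. It is connected
because $\C^m\setminus Z$ is, and (a) and (b) hold by construction.

Almost every line in $\C^m$ misses $Z$, so there is a non-constant holomorphic
map $\C\to\Sigma$. The uniformisation theorem gives (c).
\end{proof}

If $\Sigma\subset\PP^1$, then $g$ extends to a meromorphic function on $\C^m$.
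If $\Sigma\ne\PP^1$, then $g$ lifts to the universal cover $\C$, and the lift
extends to an entire function. This already settles the degenerate case.

\begin{lemma}\label{degenerate}
Let $\phi$ be meromorphic on $\C^n\times\C^m$, and suppose that
$d_y\phi\wedge\beta=0$ for a non-zero meromorphic one-form $\beta$ in $y$
alone. Then $\phi$ has the form {\rm(II)}. If $\phi$ is entire, or a
polynomial, then $h$ and $g$ can be taken to be entire, or polynomials.
\end{lemma}

\begin{proof}
We may assume $d_y\phi\not\equiv0$. Apply Lemma \ref{factor} to all the slices
$\phi(x,\cdot)$ which are defined. Near $y\notin Z$, $\phi$ is a meromorphic
function of $(x,t)$. It is unchanged when $t$ is multiplied by an $l$-th root
of unity, since this is true on the slices. So it is a meromorphic function of
$(x,\tau)$. These local functions agree slice by slice, and define a
meromorphic function $h$ on $\C^n\times\Sigma$ with $\phi=h(x,g(y))$. If
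$\Sigma\neq\PP^1$ we pass to the universal cover. This gives (II).

If $\phi$ is entire, then $h$ is holomorphic and depends on its last argument.
So $\Sigma$ is not compact, and $h$ and $g$ become entire.

Finally let $\phi$ be a polynomial. A composite of non-constant entire
functions of one variable is a polynomial only if both are. Hence
$h(x,\cdot)$, and the restrictions of $g$ to lines, are polynomials of degree
at most $\deg\phi$. So $g$ is a polynomial, and so is $h$, by interpolation in
its last argument.
\end{proof}

\subsection{Shared level sets}

Fix a non-degenerate pair and a function $\psi\in K$. Let $\F\subset K$
consist of $w_1,\dots,w_{n-1},\psi$ and all their repeated derivatives by the
$D_i$. Write $w=A/B$ with $A$, $B$ coprime. Let $\Delta\not\equiv0$ be a
holomorphic common denominator of the $w_i$, the $v_j$ and $\psi$ which is
divisible by $B$. Every member of $\F$ is a holomorphic function divided by a
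power of $\Delta$.

Call $x$ \emph{admissible} if $\Delta(x,\cdot)\not\equiv0$ and $w(x,\cdot)$ is
not constant. The other points lie in a proper analytic subset of $X$. For
admissible $x$, Lemma \ref{factor} applied to the functions $f(x,\cdot)$,
$f\in\F$, gives a map $g_x$ onto a surface $\Sigma_x$. We make no claim about
how these depend on $x$.

Put $H(x,a)=\{y:\Delta(x,y)\ne0,\ w(x,y)=a\}$. Call $(x,a)\in X\times\C$
\emph{good} if $x$ is admissible and
\begin{itemize}
\item[(G1)] the set $\{y:A(x,y)=aB(x,y),\ \Delta(x,y)=0\}$ has dimension at
most $m-2$;
\item[(G2)] $d_yw\ne0$ at every point of $H(x,a)$;
\item[(G3)] if $y,y'\in H(x,a)$ and $f(x,y)=f(x,y')$ for all $f\in\F$, then
$g_x(y)=g_x(y')$.
\end{itemize}

\begin{lemma}\label{good}
Almost every $(x,a)$ is good.
\end{lemma}

\begin{proof}
An analytic set is a countable union of complex manifolds, and we apply Sard's
theorem to each of them. For the projection of $\{A=B=0\}$ to $X$, and for the
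map $(x,w)$ on $\{\Delta=0,\ B\neq0\}$, it shows that almost all fibres have
dimension at most $m-2$. This gives (G1). For the map $(x,w)$ on
$\{\Delta\ne0\}$ it gives (G2).

Now consider the map $(x,w(x,y))$ on the analytic set
\[
W=\{(x,y,y'):\ \Delta(x,y)\Delta(x,y')\ne0,\quad
f(x,y)=f(x,y')\ \text{for all } f\in\F\}.
\]
Suppose that $(x,a)$ satisfies (G2) and is a regular value on each of the
manifolds making up $W$. Then every point $(x,y,y')\in W$ over $(x,a)$ lies on
a holomorphic curve $c\mapsto(x,y(c),y'(c))$ in $W$ along which $w=c$, for $c$
near $a$. Thus each $f(x,\cdot)$ is the same function of $w$ near $y$ and near
$y'$. Lemma \ref{factor}(b) gives (G3).
\end{proof}

For fixed $y$ the commuting fields $D_i$ have integral manifolds
$\xi_n=\gamma(\xi_1,\dots,\xi_{n-1})$ in $X$. We call these the \emph{leaves}
belonging to $y$.

\begin{lemma}\label{share}
Let $x$ and $x'$ lie on a connected leaf $C$ belonging to $y^*$, on which
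$\Delta(\cdot,y^*)$ has no zeros. Put $a=w(x,y^*)$ and $a'=w(x',y^*)$, and
suppose that $(x,a)$ and $(x',a')$ are good. Then the fibres of $g_x$ and
$g_{x'}$ through $y^*$ define the same divisor on $\C^m$.
\end{lemma}

\begin{proof}
Let $S$ be an irreducible component of the fibre of $g_x$. By (G1), a generic
point $y\in S$ lies in $H(x,a)$. By (G2), $S$ has multiplicity one. For such
$y$ we have $f(x,y)=f(x,y^*)$ for every $f\in\F$. These values are the
derivatives at $x$ of the function $\gamma$ defining the leaf, and of $\psi$
along the leaf. So the leaf through $x$ belonging to $y$ coincides with $C$
near $x$, and
\begin{equation}
f(\xi,y)=f(\xi,y^*)\qquad\text{for $f\in\F$ and $\xi\in C$ near $x$}.
\label{along}
\end{equation}
In particular $A(\xi,y)=w(\xi,y^*)B(\xi,y)$ for $\xi\in C$ near $x$, and hence
for all $\xi\in C$. Taking $\xi=x'$ and using (G1) for $(x',a')$, we see that
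a generic $y\in S$ also lies in $H(x',a')$.

For such $y$ both sides of (\ref{along}) are meromorphic on $C$ and
holomorphic at $x'$, so (\ref{along}) holds at $\xi=x'$. By (G3),
$g_{x'}(y)=g_{x'}(y^*)$. Thus $S$ is a component of the fibre of $g_{x'}$. The
same argument applies with $x$ and $x'$ exchanged.
\end{proof}

\begin{lemma}\label{points}
Let $E\subset X$ have measure zero. There are admissible points
$x^1,x^2,\dots$ outside $E$ such that, with $g_i=g_{x^i}$ and
$\Sigma_i=\Sigma_{x^i}$, the following hold.
\begin{itemize}
\item[\rm(a)] A holomorphic function on $X$ which vanishes at infinitely many
$x^i$ is zero.
\item[\rm(b)] There are points $b_{ij}\in\Sigma_i$ $(j\neq i)$, distinct for
each fixed $i$, such that the divisors $g_i=b_{ij}$ and $g_j=b_{ji}$ coincide.
\item[\rm(c)] $dg_i\wedge dg_j\not\equiv0$ for $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation there is a point $(0,y^0)$ where $\Delta\ne0$ and where
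$w$ has a non-zero derivative along some vector $\eta\in\C^m$. Replace $x_n$
by $x_n-\sum w_i(0,y^0)x_i$. This only subtracts constants from the $w_i$, and
makes them all vanish at $(0,y^0)$.

For small $x$ and $t$, the leaf through $x$ belonging to $y^0+t\eta$ is the
graph of a function $\gamma(\,\cdot\,;x,t)$ over a fixed small polydisc, and
$\gamma$ is holomorphic in all its arguments. A point
$x'=x+\delta(1,\kappa_2,\dots,\kappa_n)$ with $\delta\neq0$ lies on this leaf
exactly when
\[
\delta^{-1}\big(\gamma(x'_1,\dots,x'_{n-1};x,t)-x_n\big)=\kappa_n.
\]
The left side extends holomorphically to $\delta=0$, where it is the value of
$w_1+\sum_{1<k<n}\kappa_kw_k$ at $(x,y^0+t\eta)$. By the implicit function
theorem, for small $x,\delta,\kappa$ there is a unique small solution
$t=t(x,x')$, and $\pd t/\pd\kappa_n\ne0$. Uniqueness gives $t(x,x')=t(x',x)$.
Put
\[
a(x,x')=w\big(x,\,y^0+t(x,x')\eta\big).
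\]
Then $\pd a/\pd x'_n\ne0$, so $(x,x')\mapsto(x,a(x,x'))$ is a submersion.

Fix a small $\epsilon>0$ and put $r_{ik}=\epsilon^k3^{-i^k}$. Choose the
points $x^i$ independently and uniformly at random from the polydiscs
\[
|x_k-r_{ik}|<r_{ik}/4,\qquad k=1,\dots,n.
\]
For any two of these points $|\kappa_k|<8\epsilon$, so $t(x^i,x^j)$ is
defined. Each of the following holds with probability one: all $x^i$ lie
outside $E$; all pairs $(x^i,a(x^i,x^j))$ are good, by Lemma \ref{good}; the
numbers $a(x^i,x^j)$ are distinct for fixed $i$; and
$v(x^i,\cdot)\not\equiv v(x^j,\cdot)$ for $i\neq j$, because $v$ depends on
$x$. Fix a sequence with these properties.

Lemma \ref{share} gives (b), with $b_{ij}=g_i(y^0+t(x^i,x^j)\eta)$. Since
$dg_i\propto\beta(x^i,\cdot)$, the condition on $v$ gives (c).

For (a), note that the coordinates $x^i_k$ are non-zero and tend to zero as
$i\to\infty$, each faster than any monomial in $x^i_1,\dots,x^i_{k-1}$. In a
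non-zero convergent power series, select a term by minimising first the
exponent of $x_n$, then that of $x_{n-1}$, and so on. For large $i$ this term
dominates the sum of all the others at $x^i$.
\end{proof}

Properties (a)--(c) pass to infinite subsequences.

\subsection{Construction of the triple $Q$}

\begin{lemma}\label{torus}
At most one of the surfaces $\Sigma_i$ is a torus.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_1=\C/\Lambda_1$ and $\Sigma_2=\C/\Lambda_2$, with origins
at $b_{12}$ and $b_{21}$. Lift $g_1,g_2$ to entire functions $G_1,G_2$. Then
$G_1^{-1}(\Lambda_1)=G_2^{-1}(\Lambda_2)$. Both functions are constant on each
component of this hypersurface, so $dG_1\wedge dG_2$ vanishes along it. Let
$J\not\equiv0$ be a coefficient of $dG_1\wedge dG_2$, and put
$T=T(r,G_1)+T(r,G_2)$.

The quotient $J/(G_1G_2)$ is a polynomial in logarithmic derivatives. So (N)
and the first main theorem give $N(r,1/J)\le T+o(T)$. Applying (N) to $G_k$
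with four points of $\Lambda_k$, we find
\[
3\,T(r,G_k)\le N(r,1/J)+o(T)\le T+o(T),\qquad k=1,2.
\]
Adding gives $3T\le2T+o(T)$, which is impossible.
\end{proof}

Discard the torus if there is one. Each $g_i$ is now a meromorphic function on
$\C^m$. After a M\"obius transformation of each $g_i$, we may assume that all
the $b_{ij}$ are finite.

\begin{lemma}\label{plane}
After passing to an infinite subsequence, there are an entire triple $Q$ of
rank two and vectors $\lambda_i,\mu_i\in\C^3$ such that
$g_i=(\lambda_i\cdot Q)/(\mu_i\cdot Q)$, with coprime numerator and
denominator.
\end{lemma}

\begin{proof}
Write $g_i=A_i/B_i$ with $A_i$, $B_i$ entire and coprime, and put
$f_{ij}=A_i-b_{ij}B_i$. By Lemma \ref{points}(b), $U_{ij}=f_{ij}/f_{ji}$ is
entire and has no zeros. The same is therefore true of
\begin{equation}
U_{ij}U_{jk}U_{ki}=\frac{g_i-b_{ij}}{g_i-b_{ik}}\cdot
\frac{g_j-b_{jk}}{g_j-b_{ji}}\cdot\frac{g_k-b_{ki}}{g_k-b_{kj}}.
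\label{triangle}
\end{equation}
We first find a subsequence on which all these products are constant.

Order the additive group of entire functions $h$ with $h(0)=0$
lexicographically, by the real and imaginary parts of their Taylor
coefficients. By (B) the functions $e^h$ are linearly independent. Hence
\[
\nu\Big(\sum_h c_he^h\Big)=\min\{h:c_h\ne0\}
\]
defines a valuation on the ring of finite sums of this kind, and on its field
of fractions. A valuation extends to any larger field, with values in a larger
ordered group \cite[Chapter VI]{ZS}. Extend $\nu$ to all meromorphic functions
on $\C^m$. A zero-free entire function has $\nu=0$ if and only if it is
constant.

For fixed $i$ the values $\nu(g_i-b_{ij})$ are all equal, with at most one
exception $j=j(i)$. Indeed, if $\nu(g_i)<0$ they all equal $\nu(g_i)$.
Otherwise they are all non-negative, and at most one is positive, because the
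differences $b_{ij}-b_{ik}$ are non-zero constants.

There is an infinite set $I$ of indices which never contains both $i$ and
$j(i)$. If $j(i)$ takes some value infinitely often, let $I$ be the preimage
of that value. If not, each index excludes only finitely many others, and $I$
can be chosen one element at a time. For distinct $i,j,k\in I$ each factor on
the right of (\ref{triangle}) has $\nu=0$, so the product is constant.

Renumber $I$ as $1,2,\dots$. For $j>1$ multiply $A_j$ and $B_j$ by $U_{1j}$.
After this change $U_{1j}=1$, and then every $U_{jk}$ is constant by
(\ref{triangle}). Let $L_i$ be the two-dimensional space spanned by $A_i$ and
$B_i$. We have shown that $f_{ij}\in L_i\cap L_j$. In particular $L_1+L_2$ has
dimension at most three. For $k>2$ the space $L_k$ is spanned by $f_{k1}$ and
$f_{k2}$, so it lies in $L_1+L_2$. Let the components of $Q$ span $L_1+L_2$.
The triple $Q$ has rank two because $dg_1\wedge dg_2\not\equiv0$.
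\end{proof}

\subsection{Proof of the Proposition and of Theorem \ref{thmB}}

For constant vectors $\lambda,\mu,p,p'$ we have the identities
\begin{equation}
d\,\frac{\lambda\cdot Q}{\mu\cdot Q}
=\frac{[\mu\times\lambda,Q,dQ]}{(\mu\cdot Q)^2},\qquad
[p,Q,dQ]\wedge[p',Q,dQ]=[p,p',Q]\,\Theta(Q),\label{ident}
\end{equation}
where
$\Theta(Q)=Q_0\,dQ_1\wedge dQ_2+Q_1\,dQ_2\wedge dQ_0+Q_2\,dQ_0\wedge dQ_1$.
A triple of rank two has linearly independent components and
$\Theta\not\equiv0$.

\medskip\noindent\emph{Part} (i). Consider the condition
\[
(\Delta\beta)(x,y)\wedge[p,Q(y),dQ(y)]=0\qquad\text{for all } y.
\]
It is an infinite system of linear equations for $p\in\C^3$, with coefficients
holomorphic in $x\in X$. At $x=x^i$ it has the non-zero solution
$\mu_i\times\lambda_i$, by the first identity in (\ref{ident}). By the second
it has no other independent solution. Thus the system has rank two at each
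$x^i$, and by Lemma \ref{points}(a) all its $3\times3$ minors vanish on $X$.

Let $P(x)$ be the vector product of two rows which are independent at $x^1$.
Then $P\not\equiv0$ is holomorphic and solves the system, so
$\beta\propto[P,Q,dQ]$. It follows that
\[
v=-\frac{P\cdot(Q\times Q_{y_1})}{P\cdot(Q\times Q_{y_m})}.
\]
Both vectors in parentheses are orthogonal to $Q$, so their vector product is
a multiple of $Q$. The first identity in (\ref{ident}), applied to $P$, now
gives $\alpha\propto d_xv\propto[Q,P,dP]$. If $P$ did not have rank two, the
components of $P\times dP$ would be multiples of a single form in $x$, and no
$w_i$ would depend on $y$. This proves (i). We record that
\begin{equation}
w=-\frac{Q\cdot(P\times P_{x_1})}{Q\cdot(P\times P_{x_n})}
=-\frac{s\cdot P_{x_1}}{s\cdot P_{x_n}},\qquad s=P\times Q.\label{wform}
\end{equation}
Since $w$ depends on $y$, we have $[P,P_{x_1},P_{x_n}]\not\equiv0$.

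\medskip\noindent\emph{Part} (ii). By (B) there are, up to scalars, at most
three vectors $c$ for which $c\cdot Q$ has no zeros. By Lemma
\ref{points}(a) we can choose $i$ so that neither $[P,P_{x_1},P_{x_n}]$ nor
any of the corresponding functions $c\cdot P$ vanishes at $x^i$.

The vectors $\lambda_i,\mu_i$ form a basis of the plane orthogonal to
$P(x^i)$. By (\ref{wform}), $w(x^i,\cdot)$ is therefore a M\"obius transform
of $g_i$. Moreover, every non-zero linear combination of the coprime functions
$\lambda_i\cdot Q$ and $\mu_i\cdot Q$ vanishes on a hypersurface. So $g_i$
takes every value, and $\Sigma_i=\PP^1$. By Lemma \ref{factor}(a), the point
$x=x^i$ has the following property:
\begin{itemize}
\item[$(*)$] $x$ is admissible, $\psi(x,\cdot)$ is a rational function of
$w(x,\cdot)$, and $\psi(x,\cdot)$ is constant if $\psi$ is holomorphic.
\end{itemize}
Property $(*)$ does not refer to the sequence, nor to $P$ and $Q$. The set of
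points which have it cannot be of measure zero, since we could then have taken
it as the set $E$ in Lemma \ref{points}. If $\psi$ is holomorphic, it follows
that $d_y\psi\equiv0$.

In general there is an integer $l$ such that the $2l+2$ holomorphic functions
$\Delta^{l+1}w^k$ and $\Delta^{l+1}\psi w^k$, $0\le k\le l$, are linearly
dependent as functions of $y$, for all $x$ in a set which is not of measure
zero. Form the matrix of their values, with rows indexed by $y$. Its maximal
minors are holomorphic in $x$, so they vanish identically. Hence there is a
non-trivial relation
\[
\psi\sum_k\sigma_k(x)w^k=\sum_k\tau_k(x)w^k
\]
with meromorphic coefficients. As $w$ depends on $y$, it satisfies no
polynomial equation with such coefficients. So the sum on the left is not
zero, which proves (ii).

\medskip\noindent\emph{Part} (iii). Fix any $P$ and $Q$ as in (i). The
hypothesis implies $\psi\in K$. Choose a generic point $(x^0,y^0)$, and put
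$s^0=\Phi(x^0,y^0)$. By (\ref{model}), $\psi=R\circ\Phi$ near this point,
where $R$ is holomorphic in a small ball about $s^0$ in an affine chart.

For $x$ near $x^0$, the map $\Phi(x,\cdot)$ covers an open piece of the line
$P(x)\cdot s=0$. By (ii) and (\ref{wform}), $R$ is rational on this line.
Since $P$ has rank two, these lines include all lines near $P(x^0)\cdot s=0$.
Take two of them through $s^0$ as coordinate axes. On a small bidisc $R$ is
then rational in each variable, so it is rational by (H). The identity
$\psi=R\circ\Phi$ holds everywhere by analytic continuation. This completes
the proof of the Proposition.\qed

\begin{proof}[Proof of Theorem \ref{thmB}]
It remains to prove necessity. If $d_x\phi$ or $d_y\phi$ vanishes identically,
then $\phi$ has the form (I) or (II). Otherwise $(d_x\phi,d_y\phi)$ is an
integrable pair. If the pair is degenerate, we apply Lemma \ref{degenerate},
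exchanging $x$ and $y$ if necessary. If it is non-degenerate, part (iii) of
the Proposition gives (III). In that case $\phi\in K$ depends on $y$, so it is
not entire, by part (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmMA}}

Given triples $P(x)$ and $Q(y)$ of rank two, put $p_k=P_k/P_0$,
$q_k=Q_k/Q_0$ and
\[
a=\frac{q_2-p_2}{q_1-p_1},\qquad b=p_2-ap_1.
\]
Then $\Phi=(-b:-a:1)$, so $a$ and $b$ are affine coordinates on $\PP^2$. Since
$d_xa$ is a multiple of $a\,dp_1-dp_2$, we have
\begin{equation}
da\wedge db=(a\,dp_1-dp_2)\wedge d_ya.\label{area}
\end{equation}

Consider one term of (\ref{MAsum}). A simultaneous linear change of
$P,Q,c,e$ multiplies it by a constant, so we may take $c=(0,0,1)$ and
$e=(0,1,0)$. Up to sign the term is then $u_k=(q_1-p_1)a^{k+2}$, and
\[
d_xu_k=(k+1)a^{k+2}dp_1-(k+2)a^{k+1}dp_2,\qquad
d_xd_yu_k=(k+1)(k+2)\,a^k\,da\wedge db.
\]
Thus $d_xd_y$ of a general term is a non-zero constant times the pull-back by
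$\Phi$ of
\begin{equation}
(e\cdot s)^k\,(c\cdot s)^{-k-3}\,\Theta(s).\label{linepole}
\end{equation}
Powers of linear forms span all homogeneous polynomials. So, for fixed $c$,
the forms (\ref{linepole}) span all rational two-forms on $\PP^2$ with no pole
off the line $c\cdot s=0$. A constant factor in a term of (\ref{MAsum}) can be
absorbed by rescaling $c$.

The rank condition is equivalent to $d_xd_yu\wedge d_xd_yu=0$. It holds for
(\ref{MAsum}), because $d_xd_yu$ is then pulled back from a surface. It
clearly holds for (I) and (II).

For the converse we may assume that the rank is one. Then $d_xd_yu$ is a
non-zero closed form $\alpha\wedge\beta$. Hence $(\alpha,\beta)$ is an
integrable pair, and every $u_{x_i}$ lies in $K$. Suppose that the $v_j$ are
independent of $x$. Then so are the functions $\bar D_ju$, and Lemma
\ref{degenerate} applies to $u(x,y)-u(x^0,y)$ for a generic $x^0$. This gives
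(II). The case where the $w_i$ are independent of $y$ gives (I). If $u$ is
entire, part (ii) of the Proposition leaves no other case.

Suppose now that the pair is non-degenerate, and take $P$ and $Q$ from the
Proposition. Then $d_xd_yu=\rho\,da\wedge db$ with $\rho$ meromorphic. This
form is closed, so $\rho$ is a rational function of $a$ and $b$, by part
(iii). Let $\Omega$ be the corresponding two-form on $\PP^2$. After a linear
change of $P$ and $Q$, the point $(1:0:0)$ is not on its polar curve. Then
neither the line at infinity nor a line $a={\rm const}$ is a component of that
curve. By (\ref{area}),
\[
d_yu_{x_i}=\rho(a,p_2-ap_1)\,(a\,\pd_{x_i}p_1-\pd_{x_i}p_2)\,d_ya.
\]
By part (ii) and (\ref{wform}), $u_{x_i}$ is rational in $a$ for generic fixed
$x$. Since $P$ has rank two, the forms
\begin{equation}
\rho(a,p_2-ap_1)\,da\qquad\text{and}\qquad a\,\rho(a,p_2-ap_1)\,da
\label{exact}
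\end{equation}
have no residues, for all $(p_1,p_2)$ in some open set.

Let $\Gamma$ be a component of the polar curve. A generic line $b=p_2-ap_1$
from this open set crosses $\Gamma$ transversally at a point near which
$\Gamma$ is a graph $b=\gamma(a)$ and
\[
\rho=\sum_{l=1}^k\frac{\rho_l(a)}{(b-\gamma(a))^l}+\text{holomorphic},
\qquad\rho_k\not\equiv0.
\]
Label the nearby lines by $p_1$ and the coordinate $a$ of the crossing point,
and put $z=p_1+\gamma'(a)$. Then $\pd_{p_2}=z^{-1}\pd_a$, with $p_1$ held
fixed. Differentiating the formula for a simple pole with respect to $p_2$, we
find that the residue of the first form in (\ref{exact}) is
\begin{equation}
\sum_{l=1}^k\frac{(-1)^l}{(l-1)!}\,\big(z^{-1}\pd_a\big)^{l-1}
\Big(\frac{\rho_l}{z}\Big).\label{residue}
\end{equation}
This is a polynomial in $1/z$ whose coefficients are functions of $a$, and
these must all vanish. The coefficient of $z^{1-2k}$ is a non-zero multiple of
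$\rho_k(\gamma'')^{k-1}$. Hence $k>1$ and $\gamma''=0$, so $\Gamma$ is a line.

Now $\pd_az=0$, and the vanishing of (\ref{residue}) says that
$\pd_a^{\,l-1}\rho_l=0$ for each $l$. The second form in (\ref{exact}) gives
$\pd_a^{\,l-1}(a\rho_l)=0$ in the same way. So $\rho_l$ is a polynomial of
degree at most $l-3$, and is zero for $l\le2$. The form $da\wedge db$ has a
triple pole at infinity. Therefore
\[
\Omega_\Gamma=\sum_l\rho_l(a)\,(b-\gamma(a))^{-l}\,da\wedge db
\]
has no pole on $\PP^2$ other than $\Gamma$.

The difference $\Omega-\sum_\Gamma\Omega_\Gamma$ is a holomorphic two-form on
$\PP^2$, so it is zero. Thus $\Omega$ is a linear combination of the forms
(\ref{linepole}). Consequently $u$ differs from a sum (\ref{MAsum}) by a
meromorphic function annihilated by $d_xd_y$, that is, by a function of $x$
plus a function of $y$.\qed

\section{Conclusions}

Locally the complex Bateman equation has the two arbitrary functions of three
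variables displayed in (\ref{implicit}). Its global meromorphic solutions are
exactly
\[
h(f(x),y),\qquad h(x,g(y)),\qquad R\big(P(x)\times Q(y)\big).
\]
The function $R$ is necessarily rational, however fast $P$ and $Q$ grow. The
Proposition needs global behaviour in only one group of variables. If a
solution with non-degenerate pair $(d_x\phi,d_y\phi)$ is meromorphic for all
$y$, and for $x$ in an arbitrarily small ball, then it is already of the third
type and must have poles.

For $n=m\ge3$ the system (\ref{main}) is stronger than the single determinant
equation of \cite{FL2}. The meromorphic solutions of that equation, and of the
multi-field equations of \cite{F1}, are not classified here. The pencils used
above would have to be replaced by families with several parameters.

\end{document}
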